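\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\lri}{\mathfrak{o}}
\newcommand{\Lri}{\mathfrak{O}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mfL}{\mathfrak{L}}
\newcommand{\mff}{\mathfrak{f}}
\newcommand{\mfg}{\mathfrak{g}}
\newcommand{\mfh}{\mathfrak{h}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bfI}{\mathbf{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ideal}{\triangleleft}
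\newcommand{\zo}{\zeta^{\triangleleft\,\lri}}
\newcommand{\ol}{\overline}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Ideal growth in nilpotent Lie rings at ramified primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove functional equations at ramified primes for the local ideal zeta functions of base extensions of nilpotent Lie rings to number rings. They hold under Voll's homogeneity condition, and so for all Lie rings of class two and all free nilpotent Lie rings, outside a finite set of primes that is independent of the number field. For the Lie rings studied by Carnevale, Schein, and Voll, we show that no prime needs to be excluded and give an explicit formula for every decomposition type. This proves a conjecture of Schein and Voll on Heisenberg groups. We also characterize the homogeneous Lie rings whose ideal zeta functions remain uniform under direct products and base extension, and show that the free class-$3$-nilpotent Lie ring on two generators is among them.
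\end{abstract}
\maketitle

\section{Introduction}

This paper has two aims. One is to determine how ramification affects the functional equations of local ideal zeta functions of nilpotent Lie rings. The other is to find the Lie rings for which these zeta functions are uniform in a manner that survives direct products and base extension. We first state the results and then describe the combinatorial tool on which they rest.

\subsection{Ideal zeta functions under base extension}

All Lie rings in this paper are nilpotent and free of finite rank over $\Z$. For such a ring $\mcL$ and a commutative ring $R$, put $\mcL(R)=\mcL\otimes_\Z R$. The \emph{ideal zeta function}
\[
\zeta^\ideal_\mcL(s)=\sum_{I\ideal\mcL}|\mcL:I|^{-s}=\prod_{p\text{ prime}}\zeta^\ideal_{\mcL,p}(s)
\]
counts the ideals of finite index. Grunewald, Segal, and Smith \cite{GSS} proved that each Euler factor is rational in $p^{-s}$.

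Let $\mcO$ be the ring of integers of a number field, and view $\mcL(\mcO)$ as a Lie ring over~$\Z$. A prime $p$ has \emph{decomposition type} $(\bfe,\bff)\in\N^g\times\N^g$ if $p\mcO=\mathfrak p_1^{e_1}\cdots\mathfrak p_g^{e_g}$ for distinct prime ideals $\mathfrak p_i$ of inertia degrees $f_i$.

Let $\mfL$ be the class of finite direct products of free class-$2$-nilpotent Lie rings $\mff_{2,d}$, free class-$2$-nilpotent products $\mfg_{d,d'}$ of $\Z^d$ and $\Z^{d'}$, and higher Heisenberg Lie rings $\mfh_d$. It contains $\Z=\mfg_{1,0}$ and the Heisenberg Lie ring $\mfh=\mfh_1$. For $\mcL\in\mfL$, Carnevale, Schein, and Voll \cite[Theorems~1.2 and~1.3]{CSV} computed $\zeta^\ideal_{\mcL(\mcO),p}(s)$ at every \emph{unramified} prime and proved a functional equation for it. In \cite[Remark~1.5]{CSV} they asked what happens at ramified primes, and also asked for a characterization of the Lie rings within reach of such results.

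\subsubsection{Main results}

Write $Z_1(\mcL)\le Z_2(\mcL)\le\cdots$ for the upper central series, and set
\[
w(\mcL)=\sum_{j\ge1}\rk\bigl(\mcL/Z_j(\mcL)\bigr).
\]
In class two this is the corank of the centre. Let $\mff_{3,2}$ be the free class-$3$-nilpotent Lie ring on two generators.

\begin{thm}\label{thm:global}
Let $\mcL$ be a direct product of members of $\mfL$ and copies of $\mff_{3,2}$, and let $(\bfe,\bff)$ be any decomposition type. There is a rational function $W=W^\ideal_{\mcL,\bfe,\bff}\in\Q(X,Y)$ such that
\[
\zeta^\ideal_{\mcL(\mcO),p}(s)=W(p,p^{-s})
\]
for every number ring $\mcO$ and every prime $p$ of type $(\bfe,\bff)$ in $\mcO$. With $N=\rk(\mcL)\sum_ie_if_i$, it satisfies
\begin{equation}\label{eq:global}
W(X^{-1},Y^{-1})=(-1)^NX^{\binom N2}\,Y^{N+w(\mcL)\sum_{i=1}^g(2e_i-1)f_i}\,W(X,Y).
\end{equation}
For $\mcL\in\mfL$, the function $W$ is given explicitly by Theorem~\ref{thm:explicit}.
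\end{thm}

Wild ramification is allowed. In class two, ideal zeta functions agree with the normal zeta functions of the associated groups \cite[p.~206]{GSS}. The case $\mcL=\mfh$, where $w=2$, is therefore the following statement, conjectured by Schein and Voll \cite[Conjecture~1.4]{SV1}.

\begin{cor}\label{cor:SV}
Let $n=\sum_ie_if_i$. The local normal zeta functions of the Heisenberg groups over number rings, at the primes of type $(\bfe,\bff)$, are given by one rational function $W$, and
\[
W(X^{-1},Y^{-1})=(-1)^{3n}X^{\binom{3n}2}\,Y^{5n+2\sum_i(e_i-1)f_i}\,W(X,Y).
\]
\end{cor}

The functional equation depends neither on uniformity nor on a bound for the nilpotency class. It holds under the condition \cite[Condition~1.1]{Voll19} that Voll introduced to treat generic primes.

\begin{dfn}\label{def:hom}
The Lie ring $\mcL$ is \emph{homogeneous} if there is a decomposition $\mcL(\Q)=V_0\oplus V_1\oplus\cdots$ with $V_0\oplus\dots\oplus V_{j-1}=Z_j(\mcL)\otimes\Q$ for all $j$, such that the non-unital associative algebra generated by $\ad\mcL(\Q)$ has generators $C_1,\dots,C_m$ with $C_kV_j\subseteq V_{j-1}$ for all $j,k$. Here $V_{-1}=0$.
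\end{dfn}

Lie rings of class at most two are homogeneous. So are free nilpotent Lie rings of any class: take for the $C_k$ the adjoint maps of free generators. The condition is preserved by direct products.

Throughout, $\lri$ is a compact discrete valuation ring of any characteristic, with residue field of cardinality $q$ and characteristic $p$, and $t=q^{-s}$. An \emph{extension of type $(e,f)$} is a discrete valuation ring that is a finite extension of $\lri$, with ramification index $e$ and inertia degree $f$. We write $\zo_L(s)$ for the series counting the $\lri$-ideals of finite index in an $\lri$-Lie algebra $L$.

In general this series involves numbers of points of varieties over finite fields \cite{duS}. The operation $q\to q^{-1}$ then has its usual meaning of inverting Frobenius eigenvalues. We recall this, and define geometric formulae, in Section~\ref{sec:inversion}.

\begin{thm}\label{thm:local}
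For every homogeneous Lie ring $\mcL$ there is a finite set of primes $S(\mcL)$ such that the following holds. Let $\mcL_1,\dots,\mcL_g$ be homogeneous, let $p\notin\bigcup_iS(\mcL_i)$, let $\Lri_i/\lri$ be extensions of arbitrary types $(e_i,f_i)$, and put
\begin{equation}\label{eq:L}
L=\mcL_1(\Lri_1)\times\dots\times\mcL_g(\Lri_g),\qquad N=\rk_\lri L.
\end{equation}
Then $\zo_L(s)$ is given by a geometric formula that depends only on the $\mcL_i$, $e_i$, and~$f_i$, and
\begin{equation}\label{eq:local}
\zo_L(s)\big|_{q\to q^{-1}}=(-1)^Nq^{\binom N2}\,t^{N+\sum_{i=1}^g(2e_i-1)f_i\,w(\mcL_i)}\,\zo_L(s).
\end{equation}
\end{thm}

In particular, \eqref{eq:local} applies to $\zeta^\ideal_{\mcL(\mcO),p}(s)$ for all $p\notin S(\mcL)$ and all number rings~$\mcO$. The symmetry factor is the generic one multiplied by $t^{w(\mcL)\sum(e_i-1)f_i}$. For non-abelian $\mcL$, it therefore differs from the generic one exactly at the ramified primes. For $\mcL\in\mfL$ this was suspected in \cite{CSV}, and Theorem~\ref{thm:global} confirms it at all primes.

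We now turn to uniformity. Let $S$ be a finite set of primes, possibly empty. In the next definition and theorem we consider Lie rings whose abelianizations have no $p$-torsion for $p\notin S$.

\begin{dfn}\label{def:poly}
The Lie ring $\mcL$ is \emph{uniform away from $S$} if there is $W\in\Q(X,Y)$ with $\zo_{\mcL(\lri)}(s)=W(q,t)$ for all $\lri$ with $p\notin S$.

Let $A_{k,\lambda}(\lri)$ be the number of ideals $J$ of index $q^k$ in $\mcL(\lri)$ for which the torsion submodule of $J/[J,\mcL(\lri)]$ has type $\lambda$. We call $\mcL$ \emph{polynomial away from $S$} if, for each $k$ and $\lambda$, one polynomial in $q$ gives $A_{k,\lambda}(\lri)$ for all $\lri$ with $p\notin S$.
\end{dfn}

\begin{thm}\label{thm:uniform}
Let $\mcL,\mcL_1,\dots,\mcL_g$ be homogeneous.
\begin{enumerate}
\item Suppose that the $\mcL_i$ are polynomial away from $S$. For every $(\bfe,\bff)$ there is $W\in\Q(X,Y)$ such that $\zo_L(s)=W(q,t)$ for all $L$ as in \eqref{eq:L} with $p\notin S$. It satisfies the functional equation \eqref{eq:local}.
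\item Conversely, if $\mcL\times\Z^a\times\mfh^b$ is uniform away from $S$ for all $a,b\ge0$, then $\mcL$ is polynomial away from $S$.
\item The Lie rings $\mff_{2,d}$, $\mfg_{d,d'}$, $\mfh_d$, and $\mff_{3,2}$ are polynomial, with $S=\varnothing$.
\end{enumerate}
\end{thm}

By (1)--(3), a direct product of homogeneous polynomial Lie rings is polynomial. These rings thus form the \emph{largest} class of homogeneous uniform Lie rings that contains $\Z$ and $\mfh$ and is closed under direct products.

Theorem~\ref{thm:global} follows from (1) and (3). Indeed, $\mcO\otimes\Z_p$ is a product of extensions of $\Z_p$ of types $(e_i,f_i)$, and both the rank and $w$ are additive on direct products.

\begin{rem}
Neither restriction in Theorem~\ref{thm:local} can simply be dropped. There are Lie rings without functional equations even at generic primes \cite[Theorems~2.32 and~2.74]{dSW}. For the Lie ring with basis $x,y,z$, with $z$ central and $[x,y]=pz$, and for $\lri$ unramified over $\Z_p$, one obtains from \cite[Lemma~6.1]{GSS} the zeta function
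\[
\frac{1+q^2t-q^2t^3}{(1-t)(1-qt)(1-q^2t^3)},
\]
which has no such symmetry. We do not determine the sets $S(\mcL)$ in general.
\end{rem}

\subsubsection{Previous and related work}
\begin{enumerate}
\item At generic primes, the functional equations are due to Voll: see \cite[Theorem~C]{Voll10} for class two and \cite[Theorem~1.2]{Voll19} for the homogeneous case. Applied to $\mcL(\mcO)$ with $\mcL$ non-abelian, these theorems exclude the ramified primes.
\item The unramified case of Theorem~\ref{thm:global} is proved in \cite{SV1} for $\mfh$ and in \cite{CSV} for $\mfL$. For $\mfh$, the primes with $g=1$ are treated in \cite{SV2}, with ramification allowed. The existence of explicit rational functions with functional equations for all $\mcL\in\mfL$ and all $(\bfe,\bff)$ is recorded as a conjecture in \cite[Section~1.4]{BGS}.
\item The conjecture of \cite[p.~188]{GSS} predicts uniformity for free nilpotent groups over number rings. For normal subgroups it was proved in class two in \cite{CSV}, and du Sautoy and Lee \cite{dSL} have announced a counterexample of class eight. Woodward computed the ideal zeta function of $\mff_{3,2}$ over $\Z$; see \cite{dSW}. By the Mal'cev correspondence \cite[Theorem~4.1]{GSS}, which excludes finitely many primes, Theorem~\ref{thm:global} gives the predicted uniformity of normal zeta functions for class three and two generators over every number ring. We do not settle any other case.
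\item Amalgamated powers of Lie rings of class two are studied in \cite{BS}. The generalized Igusa functions of \cite{CSV} have been extended in \cite{AB} and \cite{LMV}. We do not use these functions.
\end{enumerate}

\subsubsection{Methodology}

Let $R=\prod_i\Lri_i$. An $\lri$-ideal of $L$ lies between $[J,L]$ and $J$, where $J$ is the $R$-ideal that it spans. This splits the counting problem in two. One must count the $R$-ideals $J$ by their index and the type of $J/[J,L]$. This problem factors over the $\Lri_i$ and does not involve ramification. One must also count the $\lri$-submodules that span a given $R$-module. This problem does not involve the Lie bracket.

For the first problem we combine Voll's diagonal scaling of lattices \cite{Voll19} with the method of Denef and Meuser \cite{DM}. The main new ingredient is a reciprocity law for the second.

\subsection{Counting submodules in modules of negative type}

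Let $G(\lambda)$ be the generating function of the $\lri$-submodules that span an $R$-module with elementary divisor exponents $\lambda$. We give a closed formula for $G(\lambda)$ which makes sense for negative exponents too. Inverting $q$ and $t$ and negating $\lambda$ in this formula amounts, up to a monomial, to lowering by $2e_i-1$ each exponent that belongs to $\Lri_i$. Moreover, $G$ vanishes on a strip of width $2e_i-2$ just outside the positive orthant. These two facts, proved in Proposition~\ref{pro:G}, account for the numbers $2e_i-1$ in \eqref{eq:local}.

\subsection{Organization and notation}

\subsubsection{}
Section~\ref{sec:prelim} collects standard tools. Section~\ref{sec:sub} establishes the properties of $G$. We prove Theorem~\ref{thm:local} in Section~\ref{sec:ideals}. Section~\ref{sec:uniform} contains the proof of Theorem~\ref{thm:uniform} and the explicit formula for the class $\mfL$.

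\subsubsection{}
We put $\N=\{1,2,\dots\}$, $\N_0=\N\cup\{0\}$, and $[n]=\{1,\dots,n\}$. Partitions may have zero parts. The sum of the entries of a vector $\lambda$ is $|\lambda|$. The all-one vector is $\one$, and $\one_A$ is the indicator vector of a set $A$. We fix a uniformizer $\pi$ of $\lri$ and write $\ell(M)$ for the length of a module $M$. When $q$ and $t$ are regarded as indeterminates, a bar denotes the automorphism of $\Q(q,t)$ that inverts both.

\section{Preliminaries}\label{sec:prelim}

\subsection{Modules over discrete valuation rings}\label{sec:modules}

For a partition $\lambda$, the module $B_\lambda=\bigoplus_j\lri/\pi^{\lambda_j}$ has \emph{type} $\lambda$, and $\lri^d\oplus B_\lambda$ has \emph{type} $(d,\lambda)$. For a finitely generated $\lri$-module $M$, put
\[
F_M(u)=\sum_{H}u^{\ell(M/H)},
\]
where $H$ runs over the submodules of finite index. Recall that $F_{\lri^d}(t)=\zeta_{\lri^d}(s)=\prod_{j=0}^{d-1}(1-q^jt)^{-1}$.

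A submodule of $M_1\oplus M_2$ is specified by its projection $\Lambda$ to $M_1$, its intersection $H_0$ with $M_2$, and an arbitrary homomorphism $\Lambda\to M_2/H_0$. Hence, for finite $B$,
\begin{equation}\label{eq:free}
F_{\lri^d\oplus B}(t)=\zeta_{\lri^d}(s)\,F_B(q^dt).
\end{equation}
By Birkhoff's formula \cite[Lemma~1.4.1]{Butler}, the number of submodules of $B_\lambda$ of a given type is a polynomial in $q$ that depends only on the two types. By the description above, the number of submodules of $\lri^d\oplus B_\lambda$ of given colength and type is such a polynomial too.

The M\"obius function $\mu(M',M)$ of the lattice of submodules of finite index is $(-1)^kq^{\binom k2}$ if $M/M'\simeq\F_q^k$, and is zero if $\pi M\not\subseteq M'$.

For $\tau\in\Z$, let $\{\tau\}_{e,f}\in\Z^{ef}$ be the sequence
\[
\Bigl\lfloor\frac{\tau+e-1}e\Bigr\rfloor,\ \Bigl\lfloor\frac{\tau+e-2}e\Bigr\rfloor,\ \dots,\ \Bigl\lfloor\frac\tau e\Bigr\rfloor
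\]
with each term repeated $f$ times. Its first entry is $\lceil\tau/e\rceil$. We have $\{\tau+e\}_{e,f}=\{\tau\}_{e,f}+\one$, and $\{-\tau\}_{e,f}$ is the reverse of $-\{\tau\}_{e,f}$. If $\Lri/\lri$ has type $(e,f)$ and uniformizer $\Pi$, and $\tau\ge0$, then $\Lri/\Pi^\tau$ has type $\{\tau\}_{e,f}$ over $\lri$; see \cite[Lemma~2.3]{CSV}.

\subsection{Reciprocity for sums over cones}

We need a piecewise form of Stanley's reciprocity theorem. Call a monomial $q^at^b$ \emph{small} if $b>0$, or if $b=0$ and $a<0$. Call a function $\psi:\Z^k\to\Q(q,t)$ \emph{elementary} if there are $k_0\in\N$ and a homomorphism $\chi$ from $k_0\Z^k$ to the group of monomials such that
\[
\psi(x+y)=\chi(y)\psi(x)\qquad(x\in\Z^k,\ y\in k_0\Z^k).
\]
It is \emph{small on a cone} if $\chi(y)$ is small for all non-zero $y\in k_0\Z^k$ in that cone. The function $\psi^*(x)=\ol{\psi(-x)}$ is elementary with the same $\chi$. The sums below are finite linear combinations of products of geometric series in small monomials, and we identify them with the resulting rational functions.

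\begin{lem}\label{lem:cones}
Let $\phi,\phi^\dagger:\N_0^k\to\Q(q,t)$. Suppose that finitely many rational linear hyperplanes cut $\R_{\ge0}^k$ into closed cones, on each of which $\phi=\sum_j\psi_j$ and $\phi^\dagger=\sum_j\psi_j^*$ for finitely many elementary functions $\psi_j$ that are small on that cone. If $k=k_1+k_2$, then
\[
\ol{\sum_{x\in\N^{k_1}\times\N_0^{k_2}}\phi(x)}=(-1)^k\sum_{x\in\N_0^{k_1}\times\N^{k_2}}\phi^\dagger(x).
\]
\end{lem}

\begin{proof}
Let $\psi$ be elementary and small on a cone $\tau$ spanned by linearly independent vectors $v_1,\dots,v_d\in k_0\Z^k$. Let $\mathcal B$ be the set of integer points $\sum c_jv_j$ with $0\le c_j<1$. Summing over the integer points of $\tau$ and of its relative interior $\tau^\circ$ gives
\[
\sum_{x\in\tau}\psi^*(x)=\frac{\sum_{x\in\mathcal B}\psi^*(x)}{\prod_j(1-\chi(v_j))},\qquad
\sum_{x\in\tau^\circ}\psi(x)=\prod_j\frac{\chi(v_j)}{1-\chi(v_j)}\sum_{x\in\mathcal B}\psi(-x).
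\]
So the bar of the second sum is $(-1)^d$ times the first.

For $A\subseteq[k]$, triangulate the face $\R_{\ge0}^A$ compatibly with the hyperplanes. Its relative interior is the disjoint union of the $\tau^\circ$, where $\tau$ runs over the cones of the triangulation not contained in its relative boundary. The sum of the indicator functions of these closed cones, with signs $(-1)^{\dim\tau}$, is $(-1)^{|A|}$ times the indicator function of the face; see \cite[Section~4.5]{Stanley}. Therefore
\[
\ol{\sum_{\supp x=A}\phi(x)}=(-1)^{|A|}\sum_{\supp x\subseteq A}\phi^\dagger(x).
\]
Now sum over all $A\supseteq[k_1]$. On the right, $x$ receives the coefficient $(-1)^k$ if its last $k_2$ coordinates are positive, and zero otherwise.
\end{proof}

\subsection{Inversion of the residue cardinality}\label{sec:inversion}

Let $\Z_S$ be $\Z$ with the primes in a finite set $S$ inverted. A \emph{geometric formula} is a finite sum $\sum_jb_j(q)W_j(q,t)$, where the $W_j$ are rational functions over $\Q$ and each $b_j(q)$ is a product of numbers $|E(\F_{q^f})|$. Here $f\in\N$, and $E$ is a smooth projective $\Z_S$-scheme of pure relative dimension $\dim E$. The operation $q\to q^{-1}$, which we also denote by a bar, replaces $W_j$ by $\ol{W_j}$ and each $|E(\F_Q)|$ by $Q^{-\dim E}|E(\F_Q)|$.

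This does not depend on the formula: if two formulae agree for all large powers of a prime $p\notin S$, then so do their bars. Indeed, by the Weil conjectures, $k\mapsto|E(\F_{p^k})|$ is a finite linear combination of functions $k\mapsto\alpha^k$ with $\alpha\ne0$, and the value of this combination at $-k$ is $p^{-k\dim E}|E(\F_{p^k})|$. After clearing denominators and comparing coefficients of $t$, the agreement becomes a set of identities between such combinations. An identity of this kind that holds for all large $k$ holds for all $k\in\Z$; cf.\ \cite{DM}.

\section{Submodule polynomials and their reciprocity}\label{sec:sub}

\subsection{Submodules of a finite module}

\begin{dfn}\label{def:P}
Let $\lambda\in\Z^m$ and $\eps\in\{0,1\}^m$. Put $k_j=\eps_1+\dots+\eps_{j-1}$ and $u_j=q^{j-1-2k_j}u$, and define
\[
P_\eps(\lambda;u)=\prod_{j=1}^m\frac{q^{k_j\lambda_j}\bigl(-u_j^{\lambda_j+1}\bigr)^{\eps_j}}{1-u_j},\qquad P(\lambda;u)=\sum_{\eps\in\{0,1\}^m}P_\eps(\lambda;u).
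\]
We call $\lambda$ \emph{almost decreasing} if $\lambda_i\ge\lambda_j-1$ whenever $i<j$.
\end{dfn}

For $m=0$ we have $P=1$. For $m\geq1$, write $\lambda^-=(\lambda_2,\dots,\lambda_m)$. Splitting the sum according to $\eps_1$ gives
\begin{equation}\label{eq:rec}
(1-u)P(\lambda;u)=P(\lambda^-;qu)-u^{\lambda_1+1}q^{|\lambda^-|}P(\lambda^-;u/q).
\end{equation}
Recursions of this kind for subgroups of finite abelian groups are due to Stehling \cite{Stehling} and Ramar\'e \cite{Ramare}, and we claim no novelty for part (2) below when $\lambda$ is a partition. Part (1) is an analogue of a straightening rule for Hall--Littlewood functions \cite[Section~III.2]{Macdonald}.

\begin{pro}\label{pro:P}
Let $\lambda\in\Z^m$.
\begin{enumerate}
\item $P(\lambda;u)$ is unchanged if two adjacent entries that differ by one are interchanged. If $\lambda$ is almost decreasing, then $P(\lambda;u)$ is unchanged by sorting $\lambda$ into decreasing order.
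\item If $\lambda$ is almost decreasing and non-negative, then $P(\lambda;u)=F_B(u)$ for $B=\bigoplus_j\lri/\pi^{\lambda_j}$.
\item If $\lambda$ is almost decreasing, all its entries are at least $-2$, and one of them is $-1$, then $P(\lambda;u)=0$.
\item Inverting $q$ and $u$ in $P(-\lambda;u)$ gives $P(\lambda-2\cdot\one;u)\prod_{j=0}^{m-1}(-q^ju)$.
\end{enumerate}
\end{pro}

\begin{proof}
(1) By \eqref{eq:rec} and induction, it suffices to interchange the first two entries. For $\lambda=(a,b,\xi)$, two applications of \eqref{eq:rec} give
\begin{multline*}
(1-u)P(\lambda;u)=\frac{P(\xi;q^2u)}{1-qu}+\frac{u^{a+b+2}q^{2|\xi|-1}P(\xi;u/q^2)}{1-u/q}\\
-q^{|\xi|}P(\xi;u)\left(\frac{(qu)^{b+1}}{1-qu}+\frac{q^bu^{a+1}}{1-u/q}\right).
\end{multline*}
The first two terms are symmetric in $a$ and $b$. For both $(a,b)=(k,k+1)$ and $(a,b)=(k+1,k)$, the last bracket equals
\[
(qu)^{k+1}\left(\frac1{1-qu}+\frac1{1-u/q}-1\right).
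\]
This proves the first claim. In an almost decreasing sequence, any adjacent ascent is by exactly one, and interchanging the two entries leaves the sequence almost decreasing. The second claim follows.

(2) By (1), we may assume that $\lambda$ is a partition. Put $B^-=B_{\lambda^-}$, let $F_a=F_{\lri/\pi^a\oplus B^-}$ for $a\ge0$, and let $F_{-1}=0$. By Section~\ref{sec:modules},
\[
F_a(u)=\sum_{H_0\le B^-}u^{\ell(B^-/H_0)}\sum_{i=0}^au^{a-i}\,|\Hom(\lri/\pi^i,B^-/H_0)|.
\]
Take $a=\lambda_1$. As $\pi^aB^-=0$, we obtain
\[
F_a(u)-uF_{a-1}(u)=F_{B^-}(qu).
\]
Duality gives $F_C(u)=u^{\ell(C)}F_C(1/u)$ for every finite module $C$. Replacing $u$ by $1/u$ in the last display and multiplying by $u^{|\lambda|}$ therefore yields
\[
F_a(u)-F_{a-1}(u)=u^aq^{|\lambda^-|}F_{B^-}(u/q).
\]
Eliminating $F_{a-1}$ shows that $F$ satisfies \eqref{eq:rec}. Now use induction on $m$.

(3) Sort $\lambda$. An entry $-1$ is then followed only by entries $-1$ and $-2$, so by (1) it can be moved to the last position. Since $P((-1);u)=0$, the recursion \eqref{eq:rec} shows that $P$ vanishes on every sequence ending in $-1$.

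(4) Inverting $q$ and $u$ in the $j$-th factor of $P_\eps(-\lambda;u)$ gives
\[
-u_j\,\frac{q^{k_j\lambda_j}\bigl(-u_j^{\lambda_j-1}\bigr)^{\eps_j}}{1-u_j}.
\]
This is the $j$-th factor of $P_\eps(\lambda-2\cdot\one;u)$ multiplied by $-u_jq^{2k_j}=-q^{j-1}u$, which is independent of $\eps$.
\end{proof}

\subsection{Spanning submodules under restriction of scalars}\label{sec:G}

For $i\in[g]$, fix an extension $\Lri_i/\lri$ of type $(e_i,f_i)$ and integers $d_i,r_i\ge0$. Put
\[
R=\prod_i\Lri_i,\qquad n_i=d_i+r_i,\qquad D=\sum_id_ie_if_i,\qquad N=\sum_in_ie_if_i.
\]
Let $\Omega=\{(i,j)\mid i\in[g],\,j\in[r_i]\}$. For $\omega=(i,j)$, set $e_\omega=e_i$, $f_\omega=f_i$, and
\[
y_\omega=(q^{d_i+j-1}t)^{f_i}.
\]
Let $\mathbf h\in\Z^\Omega$ be the vector with entries $2e_\omega-1$. Given a total order $\sigma$ on $\Omega$ and $\lambda\in\Z^\Omega$, let $\la\lambda\ra_\sigma\in\Z^{N-D}$ be the concatenation of the blocks $\{\lambda_\omega\}_{e_\omega,f_\omega}$ in the order~$\sigma$. Define
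\begin{equation}\label{eq:G}
G_\sigma(\lambda)=\frac{\zeta_{\lri^D}(s)}{\prod_i\zeta_{\Lri_i^{d_i}}(s)}\sum_{A\subseteq\Omega}\Bigl(\prod_{\omega\in A}(-y_\omega)\Bigr)P\bigl(\la\lambda-\one_A\ra_\sigma;q^Dt\bigr).
\end{equation}
As $\zeta_{\Lri_i^{d}}(s)=\prod_{j=0}^{d-1}(1-(q^jt)^{f_i})^{-1}$, we may regard this as an element of $\Q(q,t)$.

Say that $\sigma$ is \emph{adapted} to $\lambda$ if $\lceil\lambda_\omega/e_\omega\rceil$ is weakly decreasing along $\sigma$. Every entry of $\{\tau\}_{e,f}$ and of $\{\tau-1\}_{e,f}$ equals $\lceil\tau/e\rceil$ or $\lceil\tau/e\rceil-1$. So if $\sigma$ is adapted to $\lambda$, then \emph{all the sequences $\la\lambda-\one_A\ra_\sigma$ are almost decreasing}. By Proposition~\ref{pro:P}(1), all adapted orders give the same value $G_\sigma(\lambda)$. We denote it by $G(\lambda)$.

Finally, put
\[
\theta_i=\prod_{j=0}^{n_i-1}\bigl(-(q^jt)^{f_i}\bigr),\qquad\Gamma=\frac{(-1)^Nq^{\binom N2}t^N}{\theta_1\cdots\theta_g}.
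\]

\begin{pro}\label{pro:G}
Let $\lambda\in\Z^\Omega$, and write $\lambda^{(i)}=(\lambda_{(i,1)},\dots,\lambda_{(i,r_i)})$.
\begin{enumerate}
\item Suppose that each $\lambda^{(i)}$ is a partition. Let $M=\prod_iM_i$, where $M_i$ is an $\Lri_i$-module of type $(d_i,\lambda^{(i)})$. Then
\[
G(\lambda)=\sum_{H}|M:H|^{-s},
\]
where $H$ runs over the $\lri$-submodules of finite index with $RH=M$.
\item If $\lambda_\omega\ge2-2e_\omega$ for all $\omega$, and $\lambda_\omega<0$ for some $\omega$, then $G(\lambda)=0$.
\item If $\lambda_\omega/e_\omega$ is weakly decreasing along $\sigma$, then
\[
G_\sigma(\lambda)=G(\lambda)\qquad\text{and}\qquad\ol{G_\sigma(-\lambda)}=\Gamma\,G(\lambda-\mathbf h).
\]
\end{enumerate}
\end{pro}

\begin{proof}
(1) Let $\sigma$ be adapted to $\lambda$. By M\"obius inversion over the $R$-submodules $M'=\prod_iM_i'$ of finite index, the sum over $H$ equals
\begin{equation}\label{eq:moebius}
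\sum_{M'}\Bigl(\prod_i\mu(M_i',M_i)\,|M_i:M_i'|^{-s}\Bigr)F_{M'}(t).
\end{equation}
Here $\mu$ is taken over $\Lri_i$, whereas $F_{M'}$ counts $\lri$-submodules.

Fix $i$, put $Q=q^{f_i}$, and let $\Pi$ be a uniformizer of $\Lri_i$. Only the $M_i'\supseteq\Pi M_i$ contribute. Let $x_1,\dots,x_m$ generate the non-zero cyclic summands of $M_i$, with the free summands first and the others in order of decreasing size. By reduced row echelon form, $M_i'$ is generated by elements
\[
\Pi x_l\quad(l\in A),\qquad x_j'=x_j+\sum_{l\in A,\ l>j}c_{jl}x_l\quad(j\notin A),
\]
for a unique set $A\subseteq[m]$ and unique $c_{jl}$ in a fixed set of representatives of the residue field. The assignment $x_j\mapsto x_j'$ for $j\notin A$ and $x_l\mapsto x_l$ for $l\in A$ defines an automorphism of $M_i$. So the type of $M_i'$ is obtained by lowering by one each finite exponent whose position lies in $A$.

For a given $A$, there are $\sum_{l\in A}(l-1)-\binom{|A|}2$ parameters $c_{jl}$. The total of the weights $\mu(M_i',M_i)|M_i:M_i'|^{-s}$ for this $A$ is therefore $\prod_{l\in A}(-Q^{l-1}t^{f_i})$. The positions $l\le d_i$ do not affect the type, and together contribute the factor $\zeta_{\Lri_i^{d_i}}(s)^{-1}$. The position $d_i+j$ has weight $-y_{(i,j)}$.

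By \eqref{eq:free} and Proposition~\ref{pro:P}(2), the sum \eqref{eq:moebius} is thus the part of \eqref{eq:G} in which $\lambda_\omega>0$ for all $\omega\in A$. For any other $A$, the sequence $\la\lambda-\one_A\ra_\sigma$ has least entry $-1$, and its term vanishes by Proposition~\ref{pro:P}(3).

(2) Let $\sigma$ be adapted to $\lambda$, and let $\tau=\lambda-\one_A$. Then $\tau_\omega/e_\omega>-2$ for all $\omega$, so all entries of $\la\tau\ra_\sigma$ are at least $-2$. For some $\omega$ we have $-2<\tau_\omega/e_\omega<0$, and then the floor or the ceiling of $\tau_\omega/e_\omega$ is $-1$. By Proposition~\ref{pro:P}(3), every term of \eqref{eq:G} vanishes.

(3) The order $\sigma$ is adapted to $\lambda$. It is also adapted to $\lambda-\mathbf h$, because
\[
\lceil(\tau-2e+1)/e\rceil=\lfloor\tau/e\rfloor-1\qquad(\tau\in\Z).
\]
The sequence $\la-\lambda-\one_A\ra_\sigma$ arises from $-\la\lambda+\one_A\ra_\sigma$ by reversing each block. This does not change $P$, by Proposition~\ref{pro:P}(1), as the entries of a block differ by at most one. Moreover,
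\[
\la\lambda+\one_A\ra_\sigma-2\cdot\one=\la\lambda-\mathbf h-\one_{\Omega\setminus A}\ra_\sigma.
\]
Proposition~\ref{pro:P}(4) now gives
\[
\ol{P(\la-\lambda-\one_A\ra_\sigma;q^Dt)}=P\bigl(\la\lambda-\mathbf h-\one_{\Omega\setminus A}\ra_\sigma;q^Dt\bigr)\prod_{j=D}^{N-1}(-q^jt).
\]
The bar of $\prod_{\omega\in A}(-y_\omega)$ is $\prod_{\omega\notin A}(-y_\omega)$ divided by $\prod_i\prod_{j=d_i}^{n_i-1}(-(q^jt)^{f_i})$. The bar multiplies the quotient of zeta functions in \eqref{eq:G} by
\[
\prod_{j=0}^{D-1}(-q^jt)\Big/\prod_i\prod_{j=0}^{d_i-1}\bigl(-(q^jt)^{f_i}\bigr).
\]
The three factors that are independent of $A$ have product $\Gamma$. Replacing $A$ by its complement completes the proof.
\end{proof}

\section{Counting ideals in homogeneous Lie algebras}\label{sec:ideals}

\subsection{Informal overview}

We write $\zo_L(s)$ as a sum of values of $G$ over the $R$-ideals of $L$. Resolution of singularities turns this into finitely many sums over orthants. Two coordinates of each orthant, for each factor of $L$, come from scalings of lattices and range over $\N_0$. Inverting $q$ and $t$ makes these coordinates range over $\N$ instead, and shifts the argument of $G$ by $\mathbf h$. The resulting terms with negative arguments vanish. What remains is a translate of the original sum.

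\subsection{Reduction to $R$-ideals}

Let $L$ be as in \eqref{eq:L}, and put $L_i=\mcL_i(\Lri_i)$. Assume that the abelianizations of the $\mcL_i$ have no $p$-torsion. We use the notation of Section~\ref{sec:G} with $n_i=\rk\mcL_i$ and $r_i=\rk[\mcL_i,\mcL_i]$. For an $\Lri_i$-ideal $J_i$ of finite index in $L_i$, the module $J_i/[J_i,L_i]$ has type $(d_i,\lambda(J_i))$ for a partition $\lambda(J_i)$ with $r_i$ parts.

\begin{pro}\label{pro:reduction}
We have
\[
\zo_L(s)=\sum_{J_1,\dots,J_g}G\bigl(\lambda(J_1),\dots,\lambda(J_g)\bigr)\prod_{i=1}^g|L_i:J_i|^{-s},
\]
where $J_i$ runs over the $\Lri_i$-ideals of finite index in $L_i$.
\end{pro}

\begin{proof}
Let $H\le L$ be an $\lri$-submodule and $J=RH$. The bracket is $R$-bilinear, so $[H,L]=[J,L]$. Hence $H$ is an $\lri$-ideal if and only if $[J,L]\subseteq H$, and in that case $J=\prod_iJ_i$ is an $R$-ideal. For each $R$-ideal $J$, apply Proposition~\ref{pro:G}(1) to $M=J/[J,L]$.
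\end{proof}

\subsection{Counting ideals of fixed type}

In this subsection $\mcL$ is a non-abelian homogeneous Lie ring, $n=\rk\mcL$, $r=\rk[\mcL,\mcL]$, and $w=w(\mcL)$. Let $V_j$ and $C_k$ be as in Definition~\ref{def:hom}, and note that $w=\sum_jj\dim V_j$. The common kernel of the $C_k$ is the centre $V_0$. So we may choose a finite set of primes $S$ such that, over $\Z_S$:
\begin{itemize}
\item $\mcL$ has a basis made up of bases of the $V_j$, and its abelianization is free;
\item the $C_k$ are defined and generate the same non-unital algebra as $\ad\mcL$;
\item for $j\ge1$, the map $V_j\to V_{j-1}^m$, $x\mapsto(C_kx)_k$, is split injective.
\end{itemize}

Let $\Lri$ be a compact discrete valuation ring with residue characteristic outside~$S$. Let $K$ be its fraction field, $v$ its valuation, $\Pi$ a uniformizer, and $Q$ its residue cardinality. Identify $\mcL(\Lri)$ with $\Lri^n$ by the chosen basis. To a lattice $J=\gamma\Lri^n$, with $\gamma\in\GL_n(K)$, we attach three invariants:
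\begin{itemize}
\item $\ell(J)=v(\det\gamma)$;
\item $\kappa(J)$, the least valuation of an entry of $\gamma$ in a row that belongs to $V_0$;
\item $\lambda(J)=(\lambda_1\ge\dots\ge\lambda_r)\in\Z^r$, the valuations of the non-zero elementary divisors of the matrix
\[
\mathcal M(\gamma)=(\gamma^{-1}C_1\gamma\mid\dots\mid\gamma^{-1}C_m\gamma),
\]
which has rank $r$.
\end{itemize}

\begin{lem}\label{lem:criterion}
The lattice $J$ is an ideal of $\mcL(\Lri)$ if and only if $\kappa(J)\ge0$ and $\lambda_r(J)\ge0$. In that case $J$ has index $Q^{\ell(J)}$, and $J/[J,\mcL(\Lri)]$ has type $(n-r,\lambda(J))$.
\end{lem}

\begin{proof}
The inequality $\lambda_r(J)\ge0$ says that $J$ is stable under all $C_k$, or equivalently under $\ad\mcL$. Both inequalities are therefore necessary. Suppose that they hold. We show by induction on $j$ that the $V_j$-component $x_j$ of every $x\in J$ is integral. For $j=0$ this is the inequality $\kappa(J)\ge0$. For $j\ge1$, each $C_kx_j=(C_kx)_{j-1}$ is integral, and so $x_j$ is integral by split injectivity. Thus $J\subseteq\mcL(\Lri)$.

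Finally, if $J$ is an ideal, then $[J,\mcL(\Lri)]$ and $\sum_kC_kJ$ both equal the image of $J$ under the non-unital algebra generated by $\ad\mcL$.
\end{proof}

Following \cite{Voll19}, let $\delta(y)$ act on $V_j$ as the scalar $y^j$. Then $\delta(y)^{-1}C_k\delta(y)=yC_k$. For $x,y\in K^\times$, the lattice $x\delta(y)J$ therefore has invariants
\begin{equation}\label{eq:scaling}
\ell(J)+nv(x)+wv(y),\qquad\kappa(J)+v(x),\qquad\lambda(J)+v(y)\one.
\end{equation}
Call $J$ \emph{reduced} if $\kappa(J)=\lambda_r(J)=0$. By Lemma~\ref{lem:criterion}, the ideals of finite index are the lattices $\Pi^a\delta(\Pi)^bJ$ with $J$ reduced and $a,b\in\N_0$, and each occurs exactly once.

\begin{pro}\label{pro:denef}
After enlarging $S$, there are a smooth projective $\Z_S$-scheme $\mathcal Y$ of relative dimension $n^2-2$, a finite family $(E_\iota)_{\iota\in T}$ of smooth divisors with normal crossings relative to $\Z_S$, and linear maps $\rho,\ell:\Z^T\to\Z$ and $\lambda:\Z^T\to\Z^r$ with the following properties. For $I\subseteq T$, put $E_I=\bigcap_{\iota\in I}E_\iota$ (with $E_\varnothing=\mathcal Y$), $E_I^\circ=E_I\setminus\bigcup_{\iota\notin I}E_\iota$, and
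\[
c_I(Q)=\frac{(Q-1)^{|I|+2}\,|E_I^\circ(\F_Q)|}{|\GL_n(\F_Q)|}.
\]
\begin{enumerate}
\item For every $\Lri$ as above and every function $\phi:\Z\times\Z^r\to\R_{\ge0}$, the sum of $\phi(\ell(J),\lambda(J))$ over the ideals $J$ of finite index in $\mcL(\Lri)$ is
\[
\sum_{I\subseteq T}c_I(Q)\sum_{z\in\N^I}\sum_{a,b\ge0}Q^{-\rho(z)}\phi\bigl(\ell(z)+na+wb,\ \lambda(z)+b\one\bigr).
\]
\item Let $\rho_\iota,\ell_\iota,\lambda_\iota$ be the values of the linear maps on the $\iota$-th basis vector. Then $\lambda_\iota$ is a partition with last part zero. Either $\ell_\iota>0$, or else $\ell_\iota=0$, $\lambda_\iota=0$, and $\rho_\iota>0$.
\item For every $I'\subseteq T$,
\[
\sum_{I\supseteq I'}(-1)^{|I|}\,\ol{c_I(Q)}=(-1)^nQ^{\binom n2}c_{I'}(Q).
\]
\end{enumerate}
\end{pro}

\begin{proof}
(1) Choose one row that belongs to $V_0$ and one that belongs to $V_1$. Let $U\subset\GL_n$ consist of the matrices whose first entries in these two rows are $1$. It is a dense open subscheme of affine space of dimension $n^2-2$. The map $(x,y,\gamma)\mapsto x\delta(y)\gamma$ identifies $\mathbb G_m^2\times U$ with a dense open subscheme of $\GL_n$. By left invariance, the form $\det(\gamma)^{-n}\bigwedge d\gamma_{ij}$ pulls back to $\frac{dx}x\wedge\frac{dy}y\wedge\eta$ for a nowhere vanishing top form $\eta$ on $U$.

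In the corresponding Haar measure on $\GL_n(K)$, the matrices that represent a given lattice have volume $Q^{-n^2}|\GL_n(\F_Q)|$. For $\gamma\in U(K)$, the lattice $x\delta(y)\gamma\Lri^n$ is reduced for exactly one value of $(v(x),v(y))$, by \eqref{eq:scaling}. The set of such $(x,y)$ has volume $(1-Q^{-1})^2$. Hence the sum of $\phi(\ell(J),\lambda(J))$ over the reduced lattices is
\begin{equation}\label{eq:integral}
\frac{Q^{n^2-2}(Q-1)^2}{|\GL_n(\F_Q)|}\int_{U(K)}\phi\bigl(\ell-n\kappa-w\lambda_r,\ \lambda-\lambda_r\one\bigr)\,|\eta|,
\end{equation}
where the invariants are those of $\gamma\Lri^n$.

Each of $\ell$, $\kappa$, and $\lambda_{r-k+1}+\dots+\lambda_r$, for $k\in[r]$, is the least valuation of a fixed finite family of regular functions on $U$, not all zero. In the last case, these are the $k\times k$ minors of $\mathcal M(\gamma)$. By Hironaka's theorem \cite{Hironaka}, there are a smooth projective variety $\mathcal Y$ over $\Q$ and a simple normal crossings divisor $\bigcup_{\iota\in T}E_\iota$ on it, whose complement is isomorphic to a dense open subset of $U$, such that each family generates an invertible fractional ideal with divisor supported on $\bigcup E_\iota$. We take the $E_\iota$ to be non-empty. Write the divisor of $\eta$ as $\sum(\rho_\iota-1)E_\iota$.

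After enlarging $S$, all these data and properties extend over $\Z_S$, and each $E_I$ is empty or smooth of pure relative dimension $n^2-2-|I|$. This choice of $S$ does not depend on $\Lri$.

We evaluate \eqref{eq:integral} as in Denef's formula \cite{Denef}. Up to null sets, $U(K)$ is identified with $\mathcal Y(K)=\mathcal Y(\Lri)$. By Hensel's lemma, the points that reduce to a given point of $E_I^\circ(\F_Q)$ are parametrized by $(\Pi\Lri)^{n^2-2}$, with local equations of the $E_\iota$, $\iota\in I$, among the coordinates. Let $z\in\N^I$ be the vector of valuations of these equations. The fractional ideals are locally generated by monomials in them. So the two arguments of $\phi$ in \eqref{eq:integral} are the values $\ell(z)$ and $\lambda(z)$ of linear maps on $\Z^T$, determined by the divisors of these ideals. The points with a given $z$ have $|\eta|$-volume
\[
Q^{-(n^2-2)}(Q-1)^{|I|}Q^{-\rho(z)}.
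\]
We conclude that
\begin{equation}\label{eq:reduced}
\sum_{J\text{ reduced}}\phi(\ell(J),\lambda(J))=\sum_{I\subseteq T}c_I(Q)\sum_{z\in\N^I}Q^{-\rho(z)}\phi(\ell(z),\lambda(z)).
\end{equation}
Summing over the scalings $\Pi^a\delta(\Pi)^b$ gives (1).

(2) Choose $\Lri$ such that $E^\circ_{\{\iota\}}(\F_Q)\ne\varnothing$. By \eqref{eq:reduced}, some reduced lattice has invariants $(\ell_\iota,\lambda_\iota)$. It is an ideal, so $\ell_\iota\ge0$, and $\lambda_\iota$ is a partition with last part zero. If $\ell_\iota=0$, then this ideal is $\mcL(\Lri)$, whence $\lambda_\iota=0$. Applying \eqref{eq:reduced} to the indicator function of $\ell=0$ then shows that $\sum_{z\ge1}Q^{-\rho_\iota z}$ converges. So $\rho_\iota>0$.

(3) We have $|E_I^\circ(\F_Q)|=\sum_{H\supseteq I}(-1)^{|H\setminus I|}|E_H(\F_Q)|$, which makes $c_I$ a geometric formula. Hence
\begin{align*}
&\sum_{I\supseteq I'}(-1)^{|I|}\,\ol{(Q-1)^{|I|}|E_I^\circ(\F_Q)|}\\
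&\qquad=\sum_{H\supseteq I'}Q^{|H|+2-n^2}|E_H(\F_Q)|\sum_{I'\subseteq I\subseteq H}(1-Q^{-1})^{|I|}(-1)^{|H\setminus I|}\\
&\qquad=\sum_{H\supseteq I'}Q^{|H|+2-n^2}|E_H(\F_Q)|\,(1-Q^{-1})^{|I'|}(-Q^{-1})^{|H\setminus I'|}\\
&\qquad=Q^{2-n^2}(Q-1)^{|I'|}|E_{I'}^\circ(\F_Q)|.
\end{align*}
The bar multiplies the remaining factor $(Q-1)^2/|\GL_n(\F_Q)|$ by $(-1)^nQ^{n^2-2+\binom n2}$.
\end{proof}

Let $S(\mcL)$ be the set $S$ of Proposition~\ref{pro:denef}. For abelian $\mcL$, put $S(\mcL)=\varnothing$.

\subsection{Proof of Theorem~\ref{thm:local}}

Number the factors so that $\mcL_i$ is non-abelian exactly when $i\le g'$, and put $w_i=w(\mcL_i)$. We mark the data that Proposition~\ref{pro:denef} attaches to $\mcL_i$ by a superscript $(i)$. Let $\bfI=(I_1,\dots,I_{g'})$ with $I_i\subseteq T^{(i)}$, and identify $\bfI$ with the disjoint union of the $I_i$. For $x=(z,a,b)\in\Z^{\bfI}\times\Z^{g'}\times\Z^{g'}$, define
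\begin{align*}
\Lambda(x)&=\bigl(\lambda^{(i)}(z)+b_i\one\bigr)_{i\le g'}\in\Z^\Omega,\\
\mathsf m(x)&=\prod_{i\le g'}q^{-f_i\rho^{(i)}(z)}\,t^{f_i(\ell^{(i)}(z)+n_ia_i+w_ib_i)}.
\end{align*}
For $i>g'$ we have $r_i=0$, so the sum over $J_i$ in Proposition~\ref{pro:reduction} splits off as a factor. For real $s$, all terms in that proposition are non-negative. Applying Proposition~\ref{pro:denef}(1) to each of the other sums gives
\begin{equation}\label{eq:formula}
\zo_L(s)=\prod_{i>g'}\zeta_{\Lri_i^{n_i}}(s)\sum_{\bfI}c_\bfI W_\bfI,
\end{equation}
where
\[
c_\bfI=\prod_{i\le g'}c^{(i)}_{I_i}(q^{f_i}),\qquad W_\bfI=\sum_{x\in\N^\bfI\times\N_0^{2g'}}\mathsf m(x)\,G(\Lambda(x)).
\]

We claim that Lemma~\ref{lem:cones} applies to
\[
\phi(x)=\mathsf m(x)G(\Lambda(x)),\qquad\phi^\dagger(x)=\Gamma\,\mathsf m(x)G(\Lambda(x)-\mathbf h).
\]
Cut the orthant by the hyperplanes $\Lambda_\omega(x)/e_\omega=\Lambda_{\omega'}(x)/e_{\omega'}$, omitting equations that hold identically. On each resulting closed cone, the numbers $\Lambda_\omega(x)/e_\omega$ decrease weakly along one fixed order $\sigma$. Put $\psi(x)=\mathsf m(x)G_\sigma(\Lambda(x))$ for all integer vectors $x$. Since $\ol{\mathsf m(-x)}=\mathsf m(x)$, Proposition~\ref{pro:G}(3) shows that $\phi=\psi$ and $\phi^\dagger=\psi^*$ on this cone.

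By \eqref{eq:G}, the function $\psi$ is a linear combination of the functions
\[
x\mapsto\mathsf m(x)\,P_\eps\bigl(\la\Lambda(x)-\one_A\ra_\sigma;q^Dt\bigr).
\]
If $y$ is divisible by all the $e_i$, then adding $y$ to $x$ adds $\la\Lambda(y)\ra_\sigma$ to the argument of $P_\eps$. So these functions are elementary. In the notation of Definition~\ref{def:P}, with $u=q^Dt$, their characters are
\[
\chi(y)=\mathsf m(y)\prod_j\bigl(q^{k_j}u_j^{\eps_j}\bigr)^{(\la\Lambda(y)\ra_\sigma)_j}.
\]
Let $y\ne0$ lie in the orthant. Then $\Lambda(y)\ge0$, so the exponent of $t$ in $\chi(y)$ is at least that in $\mathsf m(y)$. By Proposition~\ref{pro:denef}(2), either the latter is positive, or $\Lambda(y)=0$ and $\mathsf m(y)$ is a negative power of $q$. In both cases $\chi(y)$ is small. This proves the claim.

In particular, each $W_\bfI$ is a rational function whose denominator is a product of monomials and factors $1-q^at^b$ with $q^at^b$ small. So \eqref{eq:formula} is a geometric formula, and it depends only on the $\mcL_i$, $e_i$, and $f_i$. Lemma~\ref{lem:cones} gives
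\[
\ol{W_\bfI}=(-1)^{|\bfI|}\,\Gamma\sum_{x\in\N_0^\bfI\times\N^{2g'}}\mathsf m(x)\,G(\Lambda(x)-\mathbf h).
\]

In this sum all $b_i\ge1$, so the $\omega$-th entry of $\Lambda(x)-\mathbf h$ is at least $2-2e_\omega$. The entry at $(i,r_i)$ equals $b_i-(2e_i-1)$. By Proposition~\ref{pro:G}(2), only the terms with $b_i\ge2e_i-1$ for all $i$ survive. We substitute $a_i+1$ for $a_i$ and $b_i+2e_i-1$ for $b_i$, and sort the vectors $z$ by their supports. This yields
\[
\ol{W_\bfI}=(-1)^{|\bfI|}\,\Gamma\prod_{i\le g'}t^{f_i(n_i+(2e_i-1)w_i)}\sum_{\bfI'\subseteq\bfI}W_{\bfI'}.
\]
Multiply by $\ol{c_\bfI}$, sum over $\bfI$, and apply Proposition~\ref{pro:denef}(3) to each $i\le g'$. As $\theta_i=(-1)^{n_i}q^{f_i\binom{n_i}2}t^{f_in_i}$, the result is
\[
\ol{\sum_\bfI c_\bfI W_\bfI}=\Gamma\prod_{i\le g'}\bigl(\theta_i\,t^{(2e_i-1)f_iw_i}\bigr)\sum_\bfI c_\bfI W_\bfI.
\]
For $i>g'$ we have $w_i=0$, and the bar multiplies $\zeta_{\Lri_i^{n_i}}(s)$ by $\theta_i$. Since $\Gamma\theta_1\cdots\theta_g=(-1)^Nq^{\binom N2}t^N$, we obtain \eqref{eq:local}. \qed

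\section{Application to uniformity -- proof of Theorem~\ref{thm:uniform}}\label{sec:uniform}

If $J$ is an ideal of index $q^k$ in $L=\mcL(\lri)$, then $\pi^k[L,L]\subseteq[J,L]$. The torsion submodule of $J/[J,L]$ is $(J\cap[L,L])/[J,L]$. So for each $k$, we need only consider $A_{k,\lambda}$ for the finitely many partitions $\lambda$ with $r=\rk[\mcL,\mcL]$ parts and $\lambda_1\le k$.

\subsection{Polynomial Lie rings are uniform}

We prove part (1). By \eqref{eq:G}, Proposition~\ref{pro:P}, and Birkhoff's formula, the values of $G$ in Proposition~\ref{pro:reduction} lie in $\Z[q][[t]]$. As the $\mcL_i$ are polynomial, there is a power series $W\in\Q[X][[Y]]$ with $\zo_L(s)=W(q,t)$ whenever $p\notin S$.

By \eqref{eq:formula}, there is a product $\Delta$ of factors $1-X^aY^b$, with $b>0$, such that $\Delta(q,t)W(q,t)$ is a polynomial in $t$ of bounded degree whenever $p$ is large. The coefficients of high powers of $Y$ in $\Delta W$ are then Laurent polynomials in $X$ with infinitely many zeros. So they vanish, and $W$ is rational.

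For large $p$, the formulae $W(q,t)$ and \eqref{eq:formula} agree. By Section~\ref{sec:inversion} and Theorem~\ref{thm:local}, the function $W$ satisfies \eqref{eq:local} at infinitely many values of $q$, and hence identically. \qed

\subsection{The converse}

We prove part (2). Put $L=\mcL(\lri)$ and $M=\lri^a\times\mfh(\lri)^b$. Describe a submodule of $L\times M$ by its projection $J$ to $L$, its intersection $J'$ with $M$, and a homomorphism $J\to M/J'$. It is an ideal if and only if $J$ and $J'$ are ideals and the homomorphism kills $[J,L]$ and has central image. Hence
\[
\zo_{L\times M}(s)=\sum_{J'\ideal M}|M:J'|^{-s}\,\Psi\bigl(Z(M/J')\bigr),
\]
where, for a finite module $C$ and with $d=\rk\mcL-r$,
\[
\Psi(C)=|C|^d\sum_{k,\lambda}A_{k,\lambda}\,t^k\,|\Hom(B_\lambda,C)|.
\]

Let $x_i,y_i,z_i=[x_i,y_i]$ be the basis of the $i$-th Heisenberg factor, and let $\pi^{k_i}$ generate the annihilator of $z_i$ in $M/J'$. The preimage of $Z(M/J')$ in $M$ is
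\[
\lri^a\times\prod_i\la\pi^{k_i}x_i,\pi^{k_i}y_i,z_i\ra.
\]
Given an isomorphism $Z(M/J')\to C$, the images of the displayed basis form a generating $(a+3b)$-tuple of $C$. Conversely, such a tuple determines the $k_i$, from the images of the $z_i$. It then determines a surjection from the displayed lattice onto $C$, whose kernel is an ideal $J'$ with these $k_i$. The two constructions are mutually inverse, and $|M:J'|=|C|\,q^{2\sum k_i}$.

We remove the condition of generation by M\"obius inversion. With $B$ and $C$ running over the isomorphism classes of finite modules, this gives
\begin{equation}\label{eq:moments}
\zo_{L\times M}(s)=\sum_B\Xi_B\,|B|^{a+2b}\,\vartheta_B^{\,b},
\end{equation}
where
\[
\vartheta_B=\sum_{z\in B}t^{2\ell(\lri z)},\qquad
\Xi_B=\sum_C\frac{t^{\ell(C)}\Psi(C)}{|\Aut C|}\sum_{B'\le C,\ B'\simeq B}\mu(B',C).
\]

Regard the array $(A_{k,\lambda})$ as a variable. Equation \eqref{eq:moments} defines a linear map $\Theta$ that sends it to the family of all coefficients in $t$ of the right-hand sides, for all $a$ and $b$. The numbers of homomorphisms, automorphisms, and submodules of given type and cotype that occur are polynomials in $q$; see \cite[Chapter~II]{Macdonald}. So each coordinate of $\Theta$ is a finite linear combination of the $A_{k,\lambda}$, whose coefficients are rational functions of $q$ without poles at prime powers.

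We claim that $\Theta$ is injective, both over $\Q$ when $q$ is a prime power and over $\Q(q)$ when $q$ is an indeterminate. Suppose that the right-hand side of \eqref{eq:moments} vanishes for all $a$ and $b$. As $t^{\ell(B)}$ divides $\Xi_B$, each coefficient involves only finitely many $B$. Varying $a$ and using a Vandermonde determinant, we find that
\[
\sum_{\ell(B)=l}\Xi_B\,\vartheta_B^{\,b}=0\qquad\text{for all }l,b\ge0.
\]
The polynomial $\vartheta_B$ determines the number of elements of $B$ killed by each power of $\pi$, and so determines $B$. A second Vandermonde determinant gives $\Xi_B=0$ for all $B$.

If some power of $t$ occurred in some $t^{\ell(C)}\Psi(C)$, we could choose such a $C$ of maximal length, and that power would occur in $\Xi_C$. So all $\Psi(C)$ vanish. Thus $\sum_\lambda A_{k,\lambda}|\Hom(B_\lambda,C)|=0$ for all $k$ and $C$. By M\"obius inversion, the same holds with surjections in place of homomorphisms. If some $A_{k,\lambda}$ were non-zero, then taking $C=B_\lambda$ with $|\lambda|$ maximal for this $k$ would give a contradiction. This proves the claim.

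By injectivity over $\Q(q)$, the coordinates of $\Theta$ span the space of all finite linear forms in the $A_{k,\lambda}$. So each $A_{k,\lambda}$ is a finite $\Q(q)$-linear combination of coordinates of $\Theta$.

Now recall that a rational function over $\Q$ that is integral at infinitely many integers is a polynomial. The hypothesis therefore implies that the coefficients of all the $\zo_{L\times M}(s)$ are polynomials in $q$ for $p\notin S$. It follows that, for each $k$ and $\lambda$, there is a rational function $\widetilde A_{k,\lambda}$ with $A_{k,\lambda}(\lri)=\widetilde A_{k,\lambda}(q)$ for all but finitely many of these $q$. It too is a polynomial. The array $\Theta(\widetilde A)$ agrees with the coefficients of the zeta functions identically in $q$, and hence at every $q$ with $p\notin S$. Injectivity at that value of $q$ gives $A_{k,\lambda}(\lri)=\widetilde A_{k,\lambda}(q)$. \qed

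\subsection{The class $\mfL$}

Let $L$ be as in \eqref{eq:L}, with each $\mcL_i$ of the form $\mff_{2,d}$, $\mfg_{d,d'}$, or $\mfh_d$. Put $L'=[L,L]$. We recall two results of \cite{CSV}, both of which are proved there for arbitrary ramification.

The module $L/L'$, of $\lri$-rank $D$, is a direct sum of \emph{components}, each free over one of the $\Lri_i$. A factor $\mff_{2,d}$ gives one component, of rank $d$. A factor $\mfg_{d,d'}$ gives two, of ranks $d$ and $d'$. A factor $\mfh_d$ gives $2d$ components of rank one. Let the $k$-th component have rank $m_k$ over $\Lri_{(k)}$, an extension of type $(e_{(k)},f_{(k)})$.

Let $\Lambda\le L/L'$ be an $\lri$-lattice of finite index. The quotient of the $k$-th component by the $\Lri_{(k)}$-span of the projection of $\Lambda$ has some type $\nu^{(k)}$, with $m_k$ parts. The family $\nu=(\nu^{(k)})_k$ is the \emph{projection data} of $\Lambda$.

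First, by \cite[Proposition~4.2]{CSV}, the sum of $|L/L':\Lambda|^{-s}$ over the lattices with projection data $\nu$ is
\begin{equation}\label{eq:projection}
\frac{\zeta_{\lri^D}(s)}{\prod_k\zeta_{\Lri_{(k)}^{m_k}}(s)}\,\mathsf b(\nu),\qquad\text{where }\mathsf b(\nu)=\prod_k\beta(\nu^{(k)};q^{f_{(k)}})\,t^{f_{(k)}|\nu^{(k)}|}.
\end{equation}
Here, for a partition $\xi$ with $m$ parts, and in terms of a Gaussian multinomial,
\[
\beta(\xi;Q)=\binom m{\{j<m\mid\xi_j>\xi_{j+1}\}}_{Q^{-1}}Q^{\sum_{j<m}j(m-j)(\xi_j-\xi_{j+1})}.
\]

Second, by \cite[Lemmas~5.1, 5.6, and~5.11]{CSV}, the $\lri$-type of $L'/[\Lambda,L]$ is the union of the blocks $\{\lambda_\omega(\nu)\}_{e_\omega,f_\omega}$, $\omega\in\Omega$. Here $\lambda_\omega(\nu)$ is the minimum of the entries of $\nu$ in a fixed set $\mathcal A_\omega$ of positions, all belonging to the same factor as $\omega$. For $\mff_{2,d}$ these sets are the pairs of distinct positions. For $\mfg_{d,d'}$ they are the pairs with one position in each component. For $\mfh_d$ there is one set, consisting of all $2d$ positions.

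\begin{pro}\label{pro:classL}
The Lie rings $\mff_{2,d}$, $\mfg_{d,d'}$, and $\mfh_d$ are polynomial.
\end{pro}

\begin{proof}
Take $g=1$ and $\Lri_1=\lri$. An ideal $J$ is specified by its image $\Lambda$ in $L/L'$, the submodule $H=J\cap L'\supseteq[\Lambda,L]$, and one of the $|L':H|^D$ homomorphisms $\Lambda\to L'/H$. The torsion submodule of $J/[J,L]$ is $H/[\Lambda,L]$. By the two results just recalled, the number of $\Lambda$ with given colength and given type of $L'/[\Lambda,L]$ is a polynomial in $q$. By Birkhoff's formula, so is the number of $H$ for which $H/[\Lambda,L]$ has a given type.
\end{proof}

We now make the zeta function explicit. The \emph{height} of the position $(k,j)$ in $\nu$ is $\nu^{(k)}_j/e_{(k)}$. Let $h_1>\dots>h_l$ be the distinct heights, and let $U_j$ be the set of positions of height at least $h_j$. Put $\mathcal U(\nu)=\{U_1,\dots,U_l\}$. Call $\nu$ \emph{minimal} if $h_l<1$ and $h_j-h_{j+1}\le1$ for all $j<l$. There are only finitely many minimal $\nu$. For each of them, fix an order $\sigma(\nu)$ on $\Omega$ along which $\lambda_\omega(\nu)/e_\omega$ is weakly decreasing.

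For a set $U$ of positions and $\eps\in\{0,1\}^{N-D}$, let $\alpha_k$ be the number of positions of $U$ in the $k$-th component. Put $\ell_U=\sum_{\mathcal A_\omega\subseteq U}e_\omega f_\omega$ and $\kappa=\eps_1+\dots+\eps_{\ell_U}$, and define
\[
X_{U,\eps}=q^{\kappa(D+\ell_U-\kappa)}t^\kappa\prod_k\bigl(q^{\alpha_k(m_k-\alpha_k)}t^{\alpha_k}\bigr)^{e_{(k)}f_{(k)}}.
\]

\begin{thm}\label{thm:explicit}
For every $\lri$ and all extensions $\Lri_i/\lri$,
\[
\zo_L(s)=\frac{\zeta_{\lri^D}(s)}{\prod_k\zeta_{\Lri_{(k)}^{m_k}}(s)}\sum_{\nu\textup{ minimal}}\ \sum_{\eps\in\{0,1\}^{N-D}}\frac{\mathsf b(\nu)\,P_\eps\bigl(\la\lambda(\nu)\ra_{\sigma(\nu)};q^Dt\bigr)}{\prod_{U\in\mathcal U(\nu)}(1-X_{U,\eps})}.
\]
\end{thm}

\begin{proof}
Describing ideals as in the previous proof, or by \cite[Lemma~6.1]{GSS}, we have
\[
\zo_L(s)=\sum_\Lambda|L/L':\Lambda|^{-s}\,F_{L'/[\Lambda,L]}(q^Dt).
\]
By \eqref{eq:projection} and Proposition~\ref{pro:P}(2), it remains to sum $\mathsf b(\nu)P(\la\lambda(\nu)\ra_\sigma;q^Dt)$ over all~$\nu$, with $\sigma$ adapted to $\lambda(\nu)$.

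For $U\in\mathcal U(\nu)$, consider the operation of raising all heights in $U$ by one. It preserves $\mathcal U(\nu)$, the descent sets of the $\nu^{(k)}$, and the relative order of the numbers $\lambda_\omega(\nu)/e_\omega$. Every $\nu$ arises from a unique minimal one by applying these operations, each a uniquely determined number of times: reduce the gaps $h_j-h_{j+1}$ modulo $1$ into $(0,1]$, and $h_l$ into $[0,1)$.

The operation for $U$ multiplies $\mathsf b(\nu)$ by the product over $k$ in $X_{U,\eps}$. It also adds one to the first $\ell_U$ entries of $\la\lambda(\nu)\ra_{\sigma(\nu)}$, and so multiplies $P_\eps$ by
\[
\prod_{j\le\ell_U}q^{k_j}u_j^{\eps_j}=(q^Dt)^\kappa q^{\kappa(\ell_U-\kappa)}.
\]
Indeed, the $j$-th factor is $(q^Dt)^{\eps_j}$ times $q$ raised to the number of $i<j$ with $\eps_i\ne\eps_j$. Summing the geometric series gives the formula.
\end{proof}

\subsection{The free class-$3$-nilpotent Lie ring on two generators}

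The next result completes the proofs of Theorems~\ref{thm:uniform} and~\ref{thm:global}.

\begin{pro}
The Lie ring $\mff_{3,2}$ is polynomial.
\end{pro}

\begin{proof}
The algebra $L=\mff_{3,2}(\lri)$ has the basis $x$, $y$, $z=[x,y]$, $u=[z,x]$, $v=[z,y]$. Put $Z=\la u,v\ra$ and $L'=\la z,u,v\ra$. We sort the ideals $J$ according to the ideal $\widetilde J=J+Z$. As $Z$ is central, $[J,L]=[\widetilde J,L]$.

The number of lattices in $L/L'$ with elementary divisors $\pi^{a_1},\pi^{a_2}$ is a polynomial in $q$. Every element of $\GL_2(\lri)$ lifts to an automorphism of $L$. So it suffices to count the $J$ whose image in $L/L'$ is $\la\pi^{a_1}x,\pi^{a_2}y\ra$. The corresponding ideals $\widetilde J$ are
\[
\widetilde J=\la\pi^{a_1}x+\alpha z,\ \pi^{a_2}y+\beta z,\ \pi^bz\ra+Z,
\]
where $0\le b\le a:=\min\{a_1,a_2\}$, and $\alpha,\beta$ run over a set of representatives of $\lri/\pi^b$ that contains $0$. The number of pairs $(\alpha,\beta)$ with given valuations is a polynomial in $q$. Taking brackets with the generators $x$ and $y$, we find that
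\[
B:=[\widetilde J,L]=\la\pi^{a_1}z+\alpha v,\ -\pi^{a_2}z+\beta u,\ \alpha u,\ \pi^bu,\ \beta v,\ \pi^bv\ra.
\]

The ideals $J$ with $J+Z=\widetilde J$ are exactly the submodules between $B$ and $\widetilde J$ with this property. By M\"obius inversion, the number of them with given colength in $L$ and given type of $J/B$ is
\[
\sum_{J'}\mu(J',\widetilde J)\cdot\#\{J\mid B\le J\le J',\ J\text{ has this colength and type}\},
\]
where $J'$ runs over the submodules between $B+Z+\pi\widetilde J$ and $\widetilde J$. By Section~\ref{sec:modules}, the last count is a polynomial in $q$ that is determined by the colength of $J'$ and the type of $J'/B$.

The $J'$ correspond to the subspaces of an $\F_q$-space, of dimension three if $b<a$ and two if $b=a$. We have $J'\cap L'=\la\pi^{b'}z\ra+Z$, where $b'=b$ if the subspace contains the image of $\pi^bz$, and $b'=b+1$ otherwise. The number of $J'$ with given colength and given $b'$ is thus a polynomial in $q$.

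Finally, $J'/B$ has free rank two, and its torsion submodule $(J'\cap L')/B$ is the cokernel of
\[
\begin{pmatrix}
\pi^{a_1-b'}&-\pi^{a_2-b'}&0&0&0&0\\
0&\beta&\alpha&\pi^b&0&0\\
\alpha&0&0&0&\beta&\pi^b
\end{pmatrix}.
\]
The bipartite graph of the non-zero entries of this matrix has no cycles. So every minor is zero or, up to sign, a product of entries. The type of $J'/B$ therefore depends only on $a_1,a_2,b,b'$ and the valuations of $\alpha$ and $\beta$, and not on $\lri$. For ideals of a given index, these parameters take finitely many values. The claim follows.
\end{proof}

\end{document}
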